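# Steiner Tree on Fat Objects in Subexponential Time, and the Square Root Phenomenon without ETH

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Steiner Tree on the intersection graph of $n$ objects in the plane, $t$ of which are terminals. Bhore, Esmer, Marx, and Węgrzycki solved it in time $n^{O(\sqrt t)}$ for disks, squares, and similarly sized fat polygons. Under the Exponential-Time Hypothesis (ETH), they excluded even $n^{o(t/\log t)}$ time for fat objects of arbitrary size. ETH has since been refuted, which reopens this bound and the other lower bounds of the area. We prove three results.

- Steiner Tree on fat objects of bounded complexity and arbitrary size can be solved in time $2^{O(t(\log\log t)^2/\sqrt{\log t})}\cdot n^{O(t^{0.97})}$, which is $n^{o(t/\log t)}$. The algorithm extends to all families of near-linear union complexity.
- Unless FPT = W[1], the problem has no $2^{o(k+t)}\cdot n^{O(1)}$ time algorithm, where $k$ is the solution size.
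- In every dimension $d\ge2$, the running time $n^{O(k^{1-1/d})}$ for grid constraint satisfaction and for packing $k$ unit balls is optimal, unless Steiner Tree on *all* graphs can be solved in time $(1+\varepsilon)^t n^{O_\varepsilon(1)}$ for every $\varepsilon>0$.

## 1 Introduction

For many problems, restricting the input to the plane replaces the exponent $k$ in the running time by $\sqrt k$. This is known as the *Square Root Phenomenon*. In dimension $d$, the corresponding exponent is $k^{1-1/d}$ [19]. The algorithms come from separator theorems. The proofs that they are optimal, and that they do not extend to richer classes of objects, have mostly come from ETH.

In October 2026, two independent preprints refuted ETH [6, 21]. For each of the old lower bounds we can now ask whether its conclusion is false, or whether it holds for another reason. We study this question for Steiner Tree.

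**Steiner Tree in geometric intersection graphs.** In general graphs, the algorithm of Dreyfus and Wagner [9] takes time $3^tn^{O(1)}$. For polynomially bounded weights this improves to $2^tn^{O(1)}$ [4]. Marx, Pilipczuk, and Pilipczuk [18] obtained $n^{O(\sqrt t)}$ in planar graphs, and Bhore et al. extended this to intersection graphs.

**Theorem 1.1 ([3]).** *Steiner Tree can be solved in time $n^{O(\sqrt t)}$ on disks, on axis-parallel squares, and on similarly sized fat polygons.*

They also proved two limits. Here $k$ is the number of non-terminals in the solution.

**Theorem 1.2 ([3]).** *Assuming ETH, Steiner Tree has*

1. *no $2^{o(k+t)}n^{O(1)}$ time algorithm on unit squares, and*
2. *no $n^{o((k+t)/\log(k+t))}$ time algorithm when the terminals are points and the other objects are axis-parallel rectangles with side lengths in $[1,1+\varepsilon]$.*

The second item suggests that fatness alone gives no advantage over general graphs, since $2^t\le n^{t/\log t}$.

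**Fat objects of arbitrary size.** Our main result shows that fatness alone does help. An object $O$ is *locally $\gamma$-fat* if the following holds for every disk $D$ that is centered in $O$ and does not contain $O$: the component of $D\cap O$ containing the center covers at least a $\gamma$ fraction of $D$ [2]. Disks and fat convex polygons are examples. We treat points as tiny disks.

**Theorem 1.3.** *On disks and locally $\gamma$-fat polygons with a bounded number of corners, of arbitrary sizes, Steiner Tree can be solved deterministically in time*
$$2^{O(t(\log\log t)^2/\sqrt{\log t})}\cdot n^{O(t^{0.97})}.$$

As $t\le n$, this gives the following.

**Corollary 1.4.** *On these objects, Steiner Tree can be solved in time $n^{o(t/\log t)}$. In particular, the conclusion of Theorem 1.2(2) is false.*

Little more can be expected. The reduction behind Theorem 1.2(2) has linear size. The Satisfiability Hypothesis, which is not affected by the refutation [20], therefore excludes $2^{t^{1-\varepsilon}}$ time already for $n=O(t)$.

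Theorem 1.3 uses the tensor contraction algorithm of [6, 21] as a black box. The closest earlier applications of it do not cover our setting. Hajiaghayi and Mittal [10] solve weighted Steiner Tree in time $2^{O(n\log\log n/\sqrt{\log n})}$, which gives nothing new once $n\ge t\log t$. Chen, Mao, and Zhang [5] and Koana, Kumabe, and Nederlof [12] solve Set Cover in subexponential time for sets of bounded size. In our problem, an object can meet any number of terminals, and the solution size is not bounded in terms of $t$.

**Lower bounds that survive.** The first item of Theorem 1.2 is of a different nature. For fat objects, it holds under the basic assumption of parameterized complexity.

**Theorem 1.5.** *Unless FPT = W[1], Steiner Tree on points and fat convex polygons with at most five corners has no $2^{o(k+t)}n^{O(1)}$ time algorithm.*

Thus the factor $n^{O(t^{0.97})}$ in Theorem 1.3 cannot be replaced by a polynomial. Molter [22] derives other running-time bounds from the same assumption.

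For tight exponents we need a quantitative assumption. The Satisfiability Hypothesis loses a factor $k^{o(1)}$ in the exponent, so it cannot distinguish $n^{\sqrt k}$ from $n^{\sqrt k/\log k}$. We show that it suffices to assume that the Dreyfus–Wagner algorithm is optimal up to the base of the exponent.

> **Steiner Tree Hypothesis.** There is a $\delta>0$ such that Steiner Tree on unweighted graphs cannot be solved in time $O(2^{\delta t}n^b)$ for any constant $b$.

Set Cover with $u$ elements is a Steiner Tree problem with $u+1$ terminals. The hypothesis therefore follows from the Log-Set Cover Conjecture of Krauthgamer and Trabelsi [13], and it asks for much less. To our knowledge, neither has been refuted.

**Theorem 1.6.** *Assume the Steiner Tree Hypothesis and fix $d\ge2$. For no function $f$ is there an $f(k)n^{o(k^{1-1/d})}$ time algorithm for*

- *binary constraint satisfaction on a $d$-dimensional grid with $k$ variables and domain size $n$, or*
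- *finding $k$ pairwise disjoint objects among $n$ unit balls, or among $n$ axis-parallel unit cubes, in $\mathbb R^d$.*

These are the bounds that Marx and Sidiropoulos [19] derived from ETH, and they match the known algorithms.

**What remains open.** We do not decide the Steiner Tree Hypothesis. Theorem 1.3 improves on $2^t$ only when $\log n=o(t^{0.03})$. Theorem 1.6 concerns parameterized bounds and does not restore the $2^{\Omega(n^{1-1/d})}$ bounds for exact algorithms.

## 2 Technical Overview

We now state the general form of the algorithmic result and the three lemmas that prove it.

### 2.1 The geometric problem

An *object* is a closed disk or a simple polygon with a bounded number of corners.

> **Geometric Steiner Tree**
>
> **Input:** A set $\mathcal O$ of $n$ objects, a subset $T$ of $t$ terminals, and nonnegative integer weights $w$ that are polynomially bounded in $n$ and zero on $T$.
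>
> **Find:** A set $S\subseteq\mathcal O\setminus T$ for which $S\cup T$ has a connected intersection graph.
>
> **Goal:** Minimize $w(S)$.

An *event* of a family of objects is a corner of a polygon, a leftmost or rightmost point of a disk, or a crossing point of two boundaries. We assume general position: boundaries cross transversally and away from corners, no three share a point, and events have distinct $x$-coordinates. As usual, this is arranged by slightly enlarging the objects, which does not change the intersection graph. We also assume that the arrangement can be computed in polynomial time.

Let $\varphi\ge1$ be a nondecreasing function.

> **Assumption (U$\varphi$).** Every subfamily of $m$ objects has at most $m\varphi(m)$ events that are interior to none of its members.

**Theorem 2.1 (Main Result).** *Under Assumption (U$\varphi$), Geometric Steiner Tree can be solved in time*
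$$2^{O(\Phi t\log\log t/\sqrt{\log t})}\cdot n^{O(t^{0.97})},\qquad\text{where }\Phi=\varphi(t^2).$$

Aronov, de Berg, Ezra, and Sharir [2] proved that the union of $m$ locally $\gamma$-fat objects of constant complexity has complexity $m2^{O(\log^*m)}$ for fixed $\gamma$. For these objects $\Phi=O(\log\log t)$, and Theorem 1.3 follows.

In proving Theorem 2.1, we may assume that $t$ exceeds a suitable constant and that $\Phi\le\sqrt{\log t}$. Otherwise the Dreyfus–Wagner algorithm is fast enough.

### 2.2 Translation to a partitioning problem

Put $\tau=\lceil t^{1/30}\rceil$. We cut the optimal tree into pieces with at most $\tau$ terminals each. The cost of a piece is easy to compute from its terminals. The difficulty is to decide which terminals belong together.

> **Blocked Partition**
>
> **Input:** A universe $U$ with $|U|\le2t$, divided into $K=O(t^{0.2})$ *blocks* of size at most $t^{0.8}$. A family of nonempty *admissible* sets $X\subseteq U$ with $|X|\le\tau+1$, and costs $c(X)\in\{0,\dots,W\}$.
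>
> **Find:** A partition of $U$ into admissible sets.
>
> **Goal:** Minimize the total cost.

A *packing* is a collection $\Pi$ of pairwise disjoint admissible sets. We write $\|\Pi\|$ for the number of elements it covers. If $b(X)$ is the number of blocks that $X$ meets, the *spread* of $\Pi$ is
$$\sum_{X\in\Pi}|X|\cdot b(X).$$
Geometry is used only to find blocks for which an optimal partition has small spread.

**Lemma 2.2.** *In time $n^{O(t^{0.97})}$, we can list instances of Blocked Partition with $W=n^{O(1)}$, each with an offset $w_0$, such that:*

1. *in every instance, every partition has cost at least $\mathrm{OPT}-w_0$;*
2. *some instance has a partition of cost $\mathrm{OPT}-w_0$ and spread $O(\Phi t)$.*

We cannot hope to place each piece in a single block. Almost-squares can overlap so that each covers terminals near two opposite corners, in an arbitrary pattern. This is the source of hardness in Theorem 1.2(2).

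Instead, we delete the union of a random sample of the solution. This breaks the remaining objects into *tips*. By the union bound of Assumption (U$\varphi$), an object has $O(\Phi)$ tips on average. The tips overlap little, so Voronoi separators [17] can group them into blocks. Finally, we choose the tree so that each piece has at most two objects of high degree. Only these can spread a piece over several blocks.

### 2.3 Reducing the number of candidate sets

Naming an admissible set takes up to $\log t$ bits per element. After a subexponential guess, $O(\log\log t)$ bits per element suffice.

**Lemma 2.3.** *Given an instance of Blocked Partition, in time $2^{O(t\log\log t/\sqrt{\log t})}$ (times a polynomial in $\log W$) we can compute a number $\kappa=O(\log t)$ and a list of pairs $(F,\mathcal L)$. In each pair, $F$ is a packing and $\mathcal L$ is a family of admissible sets avoiding $\bigcup F$, with*
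$$\sum_{X\in\mathcal L:\;u\in X}\kappa^{-|X|}\le1\qquad\text{for every }u\in U.\tag{1}$$
*For every partition $\Pi$, there are a listed pair and a partition $\Pi^*$ such that $F\subseteq\Pi^*\subseteq F\cup\mathcal L$, and $\Pi^*$ has the same spread as $\Pi$ and no greater cost.*

Guessing a small fingerprint of the solution to restrict the rest is the container method of Kleitman and Winston [11]. Sparsification of this kind is also the basis of [5, 10, 12]. We need it for sets of polynomial size. Our proof uses the maximal-link argument familiar from the sunflower bound of Alweiss, Lovett, Wu, and Zhang [1].

### 2.4 Contraction

**Lemma 2.4.** *Let $(F,\mathcal L)$ be as in Lemma 2.3, and let $B\ge1$. Consider the partitions $\Pi$ with $F\subseteq\Pi\subseteq F\cup\mathcal L$ for which $\Pi\setminus F$ has spread at most $Bt$. Their minimum cost can be computed in time*
$$2^{O(Bt\log\log t/\sqrt{\log t})}\cdot(W+2)^{O(K)}.$$

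We build a tensor network with one node per block. The name of each chosen set is sent to every block that the set meets. By (1), this takes $O(Bt\log\log t)$ wires. Contraction then saves a factor $\sqrt{\log t}$ in the exponent.

### 2.5 Lower bounds

For Theorem 1.5, we reduce Clique to the Narrow Grid Tiling problem of [3], which was implicit in [18]. A clique of size $q$ in a $\nu$-vertex graph becomes a tiling with only $O(q^3\log\nu)$ cells. Time subexponential in the number of cells is therefore FPT time.

For Theorem 1.6, we split the terminals into $\ell^d$ groups, one per point of a grid with side $\ell$. The grid must check that the groups cover all terminals. Sending each terminal directly to a point that checks it would lose a factor $\log\ell$.

We avoid the loss by merging the groups in dyadic order, as in the simulation of hypercube algorithms on meshes [23]. Early messages use many bits per terminal but travel a short distance. Late messages travel far but describe dense sets, so they use few bits per terminal. The total load is a convergent series.

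## 3 Preliminaries and Notation

Logarithms are binary, and $\tilde O$ hides powers of $\log t$. As is customary, $o(\cdot)$ in a lower bound is understood effectively. Two vertex sets of a graph *touch* if they intersect or are joined by an edge.

**Tensor networks.** A *Boolean network* is a multigraph whose edges are called *wires*. Each node has a table that accepts or rejects each assignment of bits to its wires. The network is *satisfiable* if all nodes accept some common assignment.

**Theorem 3.1 ([21, Theorem D.1]; see also [6]).** *Consider Boolean networks with $O(s)$ nodes and wires, maximum degree at most $s^{9/10}$, and tables of total size $L$. Satisfiability can be decided deterministically in time $(s+L)^{O(1)}2^{O(s/\sqrt{\log s})}$.*

The cited result counts the accepted assignments of a bipartite network modulo $2^P$, for $P=O(s)$. To obtain the form above, subdivide each wire by an equality node and take $P$ larger than the number of wires. Our lower bounds do not use Theorem 3.1.

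**Minimal solutions and separators.** We use two more known results.

**Theorem 3.2 ([3]).** *Let $H$ be a connected graph and let $T\subseteq V(H)$ with $|T|\ge2$. If deleting any one vertex outside $T$ separates two vertices of $T$, then $H$ has $O(|T|)$ vertices of degree at least three.*

**Theorem 3.3 ([17, Lemma 2.1]).** *Given a planar graph $P$, a family $\mathcal D$ of connected vertex sets, and an integer $m$, we can list $|\mathcal D|^{O(\sqrt m)}$ pairs $(Q,\Gamma)$ in time polynomial in the input and output. Each pair has $Q\subseteq\mathcal D$, $|Q|=O(\sqrt m)$, and $\Gamma\subseteq V(P)$. For every family $\mathcal F\subseteq\mathcal D$ of $m$ pairwise disjoint sets, some listed pair satisfies:*

- *$Q\subseteq\mathcal F$, and every member of $\mathcal F\setminus Q$ avoids $\Gamma$;*
- *every component of $P-\Gamma$ contains at most $2m/3$ members of $\mathcal F$.*

**Faces and trapezoids.** Subdivide the plane by all boundaries of objects in $\mathcal O$ and by the vertical lines through all events. The *face graph* $P$ is the planar dual of this subdivision. Each object is a connected set of faces, and two objects intersect exactly when they share a face.

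The *trapezoids* of a subfamily $Y$ are the cells of its vertical decomposition. To form it, we draw the boundaries of $Y$ and extend a segment up and down from each event of $Y$ until it hits a boundary. We use the following standard facts.

- Each trapezoid is a connected set of faces, and lies inside or outside each object of $Y$.
- Each trapezoid has an event of $Y$ on its boundary, and each event lies on the boundary of $O(1)$ trapezoids.
- A trapezoid is determined by two boundary arcs and two vertical lines. Thus only $n^{O(1)}$ trapezoids arise over all $Y$.

**Portals and pieces.** The next two lemmas are used for both the algorithm and Theorem 1.6.

**Lemma 3.4.** *Let $\mathcal T$ be a tree with at most $t$ terminals, let $R_0\subseteq V(\mathcal T)$, and let $\theta\ge1$. There is a nonempty set $Z\supseteq R_0$ of size at most $2(|R_0|+t/\theta+1)$ such that every component of $\mathcal T-Z$ has at most $\theta$ terminals and at most two edges to $Z$.*

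*Proof.* Root the tree. Repeatedly choose a lowest vertex whose remaining subtree has more than $\theta$ terminals, put it in $Z$, and remove that subtree. Add the root and $R_0$ to $Z$. Close $Z$ under lowest common ancestors, which at most doubles its size. A component with two downward edges to $Z$ would contain a lowest common ancestor of two members of $Z$. ∎

The members of $Z$ are the *portals*. A *piece* is either a component of $\mathcal T-Z$ together with its edges to $Z$, or an edge between two portals. The portals themselves are not vertices of the piece.

Now let $G$ be a vertex-weighted graph with terminal set $T$. A *skeleton* is a tree $J$ on a set $Z\subseteq V(G)$; its edges need not be edges of $G$. Its universe is
$$U_J=(T\setminus Z)\cup E(J).$$
For a nonempty $X\subseteq U_J$ with at most one skeleton edge, let $c(X)$ be the least weight outside $Z$ of a connected subgraph that contains $X\cap T$ and

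- both ends of the skeleton edge in $X$, if there is one;
- some vertex of $Z$, otherwise.

Other sets have infinite cost. The Dreyfus–Wagner algorithm computes $c(X)$ in time $3^{|X|}n^{O(1)}$.

**Lemma 3.5.**

1. *For every skeleton, every cover of $U_J$ has total cost at least $\mathrm{OPT}-w(Z)$.*
2. *Let $\mathcal T$ be an optimal Steiner tree, possibly with some non-terminals of degree two suppressed, and let $Z$ be as in Lemma 3.4. Let $J$ have an edge for each piece with two portals. Give each piece the set consisting of its terminals and its skeleton edge, if any. The nonempty sets form a partition of $U_J$ of cost $\mathrm{OPT}-w(Z)$.*

*Proof.* For (1), take $Z$ together with the subgraphs that realize the costs. They connect the ends of every edge of $J$, and they connect every terminal to $Z$.

For (2), each piece with its portals witnesses that the cost of its set is at most the weight of the piece, including suppressed vertices. These weights sum to $\mathrm{OPT}-w(Z)$, and (1) gives equality. ∎

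## 4 Proofs of the algorithmic results

### 4.1 Lemma 2.2 (finding the blocks)

We first iterate Theorem 3.3.

**Lemma 4.1.** *Let $P$ and $\mathcal D$ be as in Theorem 3.3, both of size $n^{O(1)}$, and let $2\le r\le m\le n^{O(1)}$. In time $n^{O(m\log m/\sqrt r)}$ we can list partitions of $V(P)$ into* regions *with the following property. For every family $\mathcal F\subseteq\mathcal D$ of at most $m$ pairwise disjoint sets, there are a listed partition and a subfamily $Q\subseteq\mathcal F$ of size $O(m\log m/\sqrt r)$ such that:*

- *every member of $\mathcal F\setminus Q$ lies in one region;*
- *touching members of $\mathcal F\setminus Q$ lie in the same region;*
- *every region contains at most $r$ members of $\mathcal F\setminus Q$.*

*Proof.* Start with one region and $Q=\emptyset$. Suppose a region $A$ contains $m'>r$ members of $\mathcal F\setminus Q$. Apply Theorem 3.3 in $P$ to these members, obtaining $(Q',\Gamma)$. Add $Q'$ to $Q$. Replace $A$ by $A\cap\Gamma$ and by its intersections with the components of $P-\Gamma$. This preserves the first two properties.

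The recursion has depth $O(\log m)$, and the families on one level are disjoint. Summing over all steps,
$$\sum\sqrt{m'}\le\sum m'/\sqrt r=O(m\log m/\sqrt r).$$
This bounds $|Q|$. A step is specified by a vertex of $A$, the number $m'$, and a listed pair, so it has $n^{O(\sqrt{m'})}$ possibilities. We try all sequences of steps that obey the displayed bound. ∎

*Proof of Lemma 2.2.* Replace $T$ by a maximal pairwise disjoint subfamily, and make the other terminals non-terminals of weight zero. Each of them meets a remaining terminal, so the optimum does not change. We keep $t$ as an upper bound on $|T|$ and may assume $|T|\ge2$. Fix a face $\rho(a)$ in each terminal $a$.

Steps 1–4 analyze an optimal solution. Step 5 describes the algorithm.

**Step 1: The core.** Order sets of non-terminals by weight, breaking ties by the sum of $2^i$ over the indices $i$ of their members. Let $S$ be the least solution and let $H$ be the intersection graph of $S\cup T$. By minimality, Theorem 3.2 applies to $H$.

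Let $Y_0$ consist of the terminals and the vertices of degree at least three, so $|Y_0|=O(t)$. The other vertices are cut vertices of degree two. They form paths, which we call *chains*. When suppressed, the chains become bridges of a graph on $Y_0$, so there are fewer than $|Y_0|$ of them.

The *core* $Y$ consists of $Y_0$ and the first and last object of each chain. Thus $|Y|=O(t)$, and in particular $|Y|\le t^2$.

Consider a chain with at least three objects and with ends $a,b$. Its interior is the least set of non-terminals that forms the interior of an $a$–$b$ path, since otherwise we could improve $S$. It can therefore be computed from $a$ and $b$.

In the subgraph of $P$ covered by the chain, fix a shortest path from the faces of $a$ to the faces of $b$, by a deterministic rule. Its interior is the *link* of the chain. As $a$ and $b$ are disjoint, the link is nonempty. It touches $a$ and $b$, and is disjoint from all core objects and all other links. There are at most $n^2$ possible links.

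Let $H'$ be the graph on $Y$ obtained from $H$ by replacing each chain interior with an edge.

**Step 2: The pieces.** Call a core object *dense* if its degree in $H'$ exceeds $\tau$, and *sparse* otherwise. Ends of chains are sparse. Random sampling shows that some $R_0\subseteq Y$ of size $O(t\log t/\tau)$ contains a neighbor of every dense object.

For each dense object outside $R_0$, choose one edge to $R_0$. These edges form a forest. Extend it to a spanning tree $\mathcal T$ of $H'$. Apply Lemma 3.4 with $\theta=\tau$, and then Lemma 3.5. We obtain $O(t\log t/\tau)$ portals, a skeleton $J$, and an optimal partition of $U_J$ into sets of size at most $\tau+1$. Note that $|U_J|\le2t$.

Every dense object of a piece has its own edge to $R_0\subseteq Z$. Hence **each piece has at most two dense objects**.

**Step 3: The sample.** If $O$ is a dense object in a piece with set $X$, put $\omega(O)=\max\{1,|X|\}$. Put $\omega(O)=1$ for all other core objects. Then $\omega(O)\le\tau+1$ and $\sum_O\omega(O)=O(t)$.

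Let $p=\tau^{-4}$. Form $R\subseteq Y$ by including each $O$ independently with probability $p\,\omega(O)$, so that $\mathbb E|R|=O(pt)$.

A trapezoid of $Y$ is *exposed* if it lies in no member of $R$. The *tips* of $O\in Y$ are the components, in $P$, of $O\setminus\bigcup(R\setminus\{O\})$. Let $\nu(O)$ be their number. The following estimates use the sampling technique of Clarkson and Shor [7].

**Claim 4.2.** *There is a choice of $R$ for which:*

1. *$\sum_{O\in Y}\omega(O)\nu(O)=O(\Phi t)$;*
2. *there are $O(\Phi t\tau^4)$ exposed trapezoids;*
3. *each exposed trapezoid lies in $O(\tau^4\log t)$ core objects;*
4. *$O(t/\tau^2)$ sparse objects belong to $R$ or meet a member of $R$.*

*Proof of Claim.* (1) The variable $\nu(O)$ is independent of whether $O\in R$. Therefore
$$p\cdot\mathbb E\sum_{O\in Y}\omega(O)\nu(O)=\mathbb E\sum_{O\in R}\nu(O).$$
The tips of the members of $R$ are pairwise disjoint. Each contains a trapezoid of $R$ that lies in exactly one member of $R$. On the boundary of that trapezoid is an event of $R$ interior to at most one member.

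Keep each member of $R$ with probability $1/2$. With probability at least $1/8$, such an event remains an event and is interior to no kept object. By (U$\varphi$), there are at most $8\Phi|R|$ such events. Thus the right-hand side is $O(\Phi pt)$.

(2) Each exposed trapezoid has on its boundary an event of $Y$ that is interior to no member of $R$. Let $M_0$ count these events. An event is defined by at most two objects. Both are sampled with probability at least $p^2$, independently of the objects containing the event in their interior. Hence $p^2\,\mathbb EM_0\le\Phi\,\mathbb E|R|$, and $\mathbb EM_0=O(\Phi t/p)$.

(3) There are $O(t^2)$ trapezoids. One that lies in more than $3\ln t/p$ objects is exposed with probability at most $t^{-3}$.

(4) A sparse object is counted with probability at most $(\tau+1)^2p$.

By Markov's inequality and a union bound, all four statements hold simultaneously with suitable constants. ◁

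**Step 4: The regions.** Fix such an $R$. Let $\mathcal F$ consist of

- the exposed trapezoids that lie in at least one core object,
- for each terminal $a$, the trapezoid of $Y$ containing $\rho(a)$, and
- the links.

These are $O(\Phi t\tau^4)$ pairwise disjoint connected sets. They come from the family $\mathcal D$ of all possible trapezoids and links, which has polynomial size. Apply Lemma 4.1 with $r=\lfloor t^{0.8}\rfloor$. This gives regions and a set $Q$ with $|Q|=\tilde O(t^{0.6}\tau^4)$.

A piece is *bad* if it contains one of the following, and *good* otherwise:

- a sparse object counted in Claim 4.2(4);
- an object containing an exposed trapezoid from $Q$;
- an end of a chain whose link is in $Q$;
- a terminal $a$ such that the trapezoid containing $\rho(a)$ is in $Q$.

The number of bad pieces is
$$O(t/\tau^2)+\tilde O(t^{0.6}\tau^8)=O(t/\tau^2).$$
Their sets therefore have $O(t/\tau)$ elements in total.

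**Claim 4.3.** *The sparse objects of a good piece lie in at most $1+\sum_O\nu(O)$ regions, where the sum is over the dense objects of the piece.*

*Proof of Claim.* Delete the dense objects from the piece, and let $C$ be a component of the remaining forest. Each object of $C$ is a connected union of exposed trapezoids, all in $\mathcal F\setminus Q$. So it lies in one region. Two adjacent objects of $C$ share a trapezoid or touch a common link outside $Q$. So all of $C$ lies in one region.

If the piece has no dense object, there is only one component. Otherwise some object of $C$ is adjacent to a dense object $O$ of the piece. They intersect, because ends of chains are sparse. They therefore share an exposed trapezoid, and in particular $O\notin R$.

The tip of $O$ containing this trapezoid is a connected union of trapezoids from $\mathcal F\setminus Q$. It lies in a single region, which is the region of $C$. ◁

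**Step 5: The algorithm.** Try every choice of

- a skeleton $J$ on a set $Z$ of $O(t\log t/\tau)$ objects,
- disjoint subsets of $U_J$, of finite cost, each of size at most $\tau+1$ and with $O(t/\tau)$ elements in total, and
- a partition into regions from Lemma 4.1.

There are $n^{\tilde O(t^{29/30})}=n^{O(t^{0.97})}$ choices.

Let $U$ be $U_J$ without the chosen subsets, and let $w_0$ be their cost plus $w(Z)$. The admissible sets are the subsets of $U$ of finite cost and size at most $\tau+1$. Their costs can be computed in time $t^{O(\tau)}n^{O(1)}$.

Group the terminals $a\in U$ by the region of $\rho(a)$, and give each skeleton edge its own group. Reject the choice if a group has more than $r$ elements. Otherwise, merge groups as long as two of them fit into a block of size $r$. This leaves $O(t/r)$ blocks. Property (1) follows from Lemma 3.5(1).

For property (2), choose the skeleton of Step 2, the sets of the bad pieces, and the regions of Step 4. The terminals are pairwise disjoint, so the faces $\rho(a)$ for $a\in U$ lie in distinct members of $\mathcal F\setminus Q$. Hence the choice is not rejected.

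The sets of the good pieces partition $U$ at cost $\mathrm{OPT}-w_0$. Apart from sparse terminals, such a set $X$ has at most two dense terminals and one skeleton edge. Claim 4.3 gives $b(X)\le4+\sum_O\nu(O)$. By the definition of $\omega$ and Claim 4.2(1), the spread is at most
$$4|U|+\sum_{O\in Y}\omega(O)\nu(O)=O(\Phi t).\qquad∎$$

### 4.2 Lemma 2.3 (reducing the number of candidates)

Number the admissible sets. Order packings by cost, breaking ties by the sum of $2^i$ over the numbers $i$ of their sets. A packing is *canonical* if it is the least among all packings with the same union and the same spread.

Every subcollection of a canonical packing is canonical. Otherwise, replacing that subcollection would improve the packing without changing its union or spread.

Put $g=\lceil t/\sqrt{\log t}\rceil$, and let $\mathcal H$ be the family of canonical packings that cover at most $2g$ elements. A canonical packing is determined by its union and its spread, which is less than $4t^2$. Hence
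$$|\mathcal H|\le M:=4t^2\sum_{i\le2g}\binom{2t}{i}=2^{O(t\log\log t/\sqrt{\log t})}.$$
Dynamic programming over unions and spreads computes $\mathcal H$ with $M^{O(1)}$ operations.

Set $\kappa=\lfloor M^{1/g}\rfloor+1$. Then $\kappa^g>M$ and $\kappa=O((t/g)^2)=O(\log t)$.

Write $\mathcal H_F$ for the members of $\mathcal H$ that contain the collection $F$. For each $F\in\mathcal H$, output $F$ together with
$$\mathcal L=\bigl\{X\notin F:\ |\mathcal H_{F\cup\{X\}}|>\kappa^{-|X|}\,|\mathcal H_F|\bigr\}.$$
Every $X\in\mathcal L$ occurs in a packing with $F$, so it avoids $\bigcup F$. A packing has at most one set containing a given element $u$. Thus $\sum_{X\ni u}|\mathcal H_{F\cup\{X\}}|\le|\mathcal H_F|$, which proves (1).

Given a partition $\Pi$, let $\Pi^*$ be the canonical partition of the same spread. Choose an inclusionwise maximal $F\subseteq\Pi^*$ subject to
$$F\in\mathcal H\qquad\text{and}\qquad|\mathcal H_F|\le M\kappa^{-\|F\|}.$$
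The empty packing satisfies these conditions. Since $|\mathcal H_F|\ge1$ and $\kappa^g>M$, we have $\|F\|<g$.

Let $X\in\Pi^*\setminus F$. The packing $F\cup\{X\}$ is canonical, and it belongs to $\mathcal H$ because $|X|\le g$. By maximality,
$$|\mathcal H_{F\cup\{X\}}|>M\kappa^{-\|F\|-|X|}\ge\kappa^{-|X|}|\mathcal H_F|.$$
So $X\in\mathcal L$. ∎

### 4.3 Lemma 2.4 (building the network)

Delete the elements covered by $F$, and let $U_1,\dots,U_K$ be the resulting blocks. We seek a partition $\Pi\subseteq\mathcal L$ of the remaining elements.

The *home* of a set is the least index of a block that it meets. For $i\le j$, let $\mathcal L_{ij}$ consist of the sets of $\mathcal L$ that have home $i$ and meet $U_j$. We guess all the numbers
$$s_{ij}=\|\Pi\cap\mathcal L_{ij}\|\qquad\text{and}\qquad c_i=c(\Pi\cap\mathcal L_{ii}).$$

The sum of all $s_{ij}$ is the spread, so we require it to be at most $Bt$. At most $t^{0.8}$ sets of $\Pi$ meet a given block. We can therefore also require that the numbers $s_{ij}$ involving any fixed index sum to at most $t^{0.8}(\tau+1)^2$. There are $t^{O(K^2)}(W+2)^{O(K)}$ guesses, and $K^2=O(t^{0.4})$.

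**The wires.** Let $D_{ij}$ be the set of packings $A\subseteq\mathcal L_{ij}$ with $\|A\|=s_{ij}$. Discard the guess if some $D_{ij}$ is empty. Put
$$\mu_{ij}=\sum_{X\in\mathcal L_{ij}}(2\kappa)^{-|X|}.$$
Expanding the product below gives
$$|D_{ij}|\,(2\kappa)^{-s_{ij}}\le\prod_{X\in\mathcal L_{ij}}\bigl(1+(2\kappa)^{-|X|}\bigr)\le e^{\mu_{ij}}.$$

A set $X$ belongs to at most $|X|$ of the families $\mathcal L_{ij}$, and $|X|(2\kappa)^{-|X|}\le\kappa^{-|X|}$. By (1), the numbers $\mu_{ij}$ involving a fixed index $h$ sum to at most $|U_h|$.

Create one node per block. Between nodes $i<j$, put $\lceil\log|D_{ij}|\rceil$ wires, which encode a member of $D_{ij}$. The total number of wires is
$$O(Bt\log\kappa+t+K^2)=O(Bt\log\log t).$$
Each node has degree $O(t^{0.8}\tau^2\log\kappa+K)$, which is at most $t^{0.9}$ for large $t$.

**The tables.** Node $i$ accepts if there is an $A\in D_{ii}$ of cost $c_i$ such that:

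- for each $j>i$, the wires to $j$ encode $A\cap\mathcal L_{ij}$;
- for each $j<i$, the wires to $j$ encode some $A_j\in D_{ji}$;
- every element of $U_i$ lies in exactly one set of $A\cup\bigcup_{j<i}A_j$.

Exhaustive search produces all the families $D_{ij}$ and all tables with $2^{O(t^{0.9})}$ operations.

A partition that agrees with the guess satisfies the network. Conversely, suppose all nodes accept, and take the union of their witnesses $A$. The sets in this union that meet $U_i$ are exactly those examined in the third condition at node $i$. So the union is a partition of cost $\sum c_i$ and spread $\sum s_{ij}$.

We decide each network by Theorem 3.1 and return $c(F)$ plus the least feasible value of $\sum c_i$. ∎

### 4.4 Proof of Theorem 2.1

Take every instance from Lemma 2.2 and every pair from Lemma 2.3. Apply Lemma 2.4 with $B$ a sufficiently large constant multiple of $\Phi$, and add the offset $w_0$.

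By Lemma 2.2(1), no value obtained is below $\mathrm{OPT}$. By Lemmas 2.2(2) and 2.3, one of them equals $\mathrm{OPT}$. Multiplying the three running times gives the stated bound.

Assumption (U$\varphi$) passes to subfamilies. We can therefore find a solution by deleting non-terminals one at a time whenever the optimum stays the same. ∎

## 5 Lower Bound for Steiner Tree on Fat Polygons (Proof of Theorem 1.5)

An instance of **Narrow Grid Tiling** has $x$ rows, $y$ columns, and a set $S_{ij}\subseteq\{0,1\}\times\{1,\dots,N\}$ for each cell. We must choose a pair $(a,b)\in S_{ij}$ in every cell so that $a$ is constant in each column and $b$ is constant in each row.

### 5.1 From Clique to tiling

Suppose we seek a clique of size $q\ge2$ in a graph with $\nu\ge q$ vertices. Create a row for each pair $1\le g<g'\le q$. Create a column $(f,l)$ for each $f\le q$ and $l\le\lceil\log\nu\rceil$. Number the ordered pairs of vertices from $1$ to $N=\nu^2$.

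A cell allows $(a,b)$ if $b$ numbers a pair $(u,u')$ of adjacent vertices and

- $a$ is bit $l$ of $u$, in case $f=g$;
- $a$ is bit $l$ of $u'$, in case $f=g'$.

In a tiling, the columns spell out $q$ vertices, and the rows certify that they are pairwise adjacent. Conversely, every clique gives a tiling. The number of cells is $xy=O(q^3\log\nu)$.

The lower bound for unit squares in [3] also starts from Narrow Grid Tiling, so this reduction can be placed in front of it. For fat polygons we give a short direct construction.

### 5.2 Construction

Use local coordinates $(\xi,\eta)$ around the point $(10j,10i)$ for cell $(i,j)$. For $(a,b)\in S_{ij}$, put $\beta=b/N$ and
$$\lambda_\beta(\eta)=5+\frac{2\beta\eta-\beta^2}{10}.$$
Create a non-terminal that is the convex hull of
$$\Bigl(-5+\frac{\beta^2}{10},\,\beta\Bigr),\quad(\lambda_\beta(0),0),\quad(\lambda_\beta(1),1),\quad(2a-1,5),\quad(1-2a,-5).$$
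It has bounded diameter and contains the unit disk around $(0,0)$, so it is fat.

The terminals are:

- the center $(0,0)$ of each cell;
- the points $(\pm1,5)$ of each cell outside the top row;
- one large square that spans all rows and has its right side on the line $\xi=-4$ of the first column.

The budget is $k=xy$.

### 5.3 Correctness

A center lies only in the polygons of its own cell. So a solution within the budget selects exactly one polygon per cell.

A polygon meets each of the lines $\eta=\pm5$ in a single corner. The two terminals between vertically adjacent cells are both covered exactly when the two selected bits agree. In that case the two polygons are disjoint. Thus, in any solution, $a$ is constant in each column, and the rows are connected to one another only through the square.

Consider polygons in consecutive cells of a row, with parameters $\beta$ and $\beta'$. In the coordinates of the left cell, the left polygon lies in the halfplane $\xi\le\lambda_\beta(\eta)$. Four of the points defining the right polygon have $\xi\ge9$, so they lie strictly outside this halfplane. The fifth is $(5+\beta'^2/10,\beta')$, where
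$$\xi-\lambda_\beta(\eta)=\frac{(\beta-\beta')^2}{10}.$$
If $\beta\ne\beta'$, the polygons are therefore disjoint. If $\beta=\beta'$, this point lies on the right side of the left polygon.

Polygons farther apart in a row are disjoint, and the square meets exactly the polygons of the first column. Hence the selection connects all terminals if and only if it is a tiling.

The instance has $n=\nu^{O(1)}$ and $k+t=O(q^3\log\nu)$. For each $q$, an exponent $o(k+t)$ is at most $\log\nu$ once $\nu$ is large enough in terms of $q$. A $2^{o(k+t)}n^{O(1)}$ algorithm would thus solve Clique in time $f(q)\nu^{O(1)}$, and FPT would equal W[1] [8]. ∎

## 6 Lower Bounds in Every Dimension (Proof of Theorem 1.6)

A *grid CSP* of side $\ell$ has a variable for each point of $\{0,\dots,\ell-1\}^d$. It has unary constraints, and binary constraints between points at distance one.

**Theorem 6.1.** *For every $d\ge2$ there is a constant $C_d$ with the following property. Let $\ell\ge2$ be a power of two and let $\alpha\ge1$. Suppose grid CSPs of side $\ell$ and domain size $N$ can be solved in time $O(N^\alpha)$. Then Steiner Tree on arbitrary graphs with polynomially bounded vertex weights can be solved in time*
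$$2^{C_d\,\alpha t/\ell^{d-1}}\cdot n^{O(\ell^d)}.$$

*Proof.* Put $K=\ell^d=2^m$. We may assume that $t$ is large in terms of $K$.

**Splitting the terminals.** Apply Lemmas 3.4 and 3.5 to an optimal tree, with $R_0=\emptyset$ and $\theta=\lceil t/K\rceil$. The skeleton $J$ has at most $2K+2$ vertices. Its universe $U$ has at most $2t$ elements, and it has an optimal partition into sets of size at most $\theta+1$.

Assign these sets one at a time to the grid point that currently has the fewest elements. Each point $v$ receives a union $X_v$ of size at most $5t/K$, with some total cost $c_v$. We guess $J$ and all the numbers $c_v$, which gives $n^{O(K)}$ possibilities.

Call a set of size at most $6t/K$ *allowed at $v$* if it has a partition of cost at most $c_v$. Dynamic programming over subsets finds all allowed sets in time $2^{O(t\log K/K)}n^{O(1)}$.

**Hashing.** Identify grid points with strings of $m$ bits. For $0\le j<\log\ell$ and $1\le r\le d$, bit $jd+r$ is the binary digit of value $2^j$ in coordinate $r$.

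Encode the elements of $U$ as distinct bit strings of length $\lceil\log(2t)\rceil$. Let $h:U\to\{0,1\}^m$ be a random affine map over $\mathbb F_2$. Its values are uniform and pairwise independent. By Chebyshev's inequality, with probability $1-O(K^4/t)$ we have
$$|h^{-1}(v')|\le3t/K\qquad\text{and}\qquad|X_v\cap h^{-1}(v')|\le6t/K^2\qquad\text{for all }v,v'.\tag{2}$$
We try all $t^{O(m)}$ affine maps and keep those that satisfy the first inequality.

**The constraints.** For $0\le i\le m$, let $G_i(v)$ be the set of elements $u$ for which $h(u)$ agrees with $v$ in the first $i$ bits. Introduce an unknown
$$A_i(v)\subseteq G_i(v),\qquad|A_i(v)|\le6t/K.$$
Write $v^i$ for $v$ with bit $i$ flipped. For all $v$, we require:

1. $A_0(v)$ is allowed at $v$;
2. $A_i(v)=\bigl(A_{i-1}(v)\cup A_{i-1}(v^i)\bigr)\cap G_i(v)$ for $1\le i\le m$;
3. $A_m(v)=G_m(v)$.

Suppose these constraints hold. The sets $G_m(v)$ cover $U$, so the sets $A_0(v)$ cover $U$ as well. By Lemma 3.5(1), $w(Z)+\sum c_v\ge\mathrm{OPT}$.

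Conversely, take the correct guesses and a map $h$ satisfying (2). Let $A_i(v)$ be the intersection of $G_i(v)$ with the union of all $X_{v'}$ such that $v'$ agrees with $v$ after bit $i$. The three constraints hold, and
$$|A_i(v)|\le2^i\cdot2^{m-i}\cdot6t/K^2=6t/K.$$
So $\mathrm{OPT}$ is the least value of $w(Z)+\sum c_v$ over the guesses for which the constraints are satisfiable.

**Placing the constraints on the grid.** The points $v$ and $v^i$ are joined by an axis-parallel segment. For $i=jd+r$, it has length $2^j$. Each grid point lies on at most $2^{j+2}$ of the segments with this index $i$.

Let the variable at a grid point $z$ store $A_m(z)$, and a copy of $A_{i-1}(v)$ for every segment from $v$ to $v^i$ that contains $z$. Binary constraints make consecutive copies equal. Conditions 1–3 then become unary constraints.

Since $|G_i(v)|\le2^{m-i}\cdot3t/K$, the unknown $A_i(v)$ can be written with $O((m-i+1)t/K)$ bits. The number of bits in one variable is therefore
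$$O\Bigl(\frac{d^2t}{K}\sum_{j=0}^{\log\ell-1}2^j(\log\ell-j)\Bigr)=O\Bigl(\frac{d^2t\ell}{K}\Bigr)=O\Bigl(\frac{d^2t}{\ell^{d-1}}\Bigr).$$
Thus the CSP has domain size $N=2^{O(d^2t/\ell^{d-1})}$. Together with the allowed sets, it can be built in time $N^{O(1)}n^{O(1)}$. Solving it for every guess proves the theorem. ∎

*Proof of Theorem 1.6.* An $f(k)N^{o(k^{1-1/d})}$ algorithm for grid CSPs with $k=\ell^d$ variables gives an exponent $\alpha=o(\ell^{d-1})$. Given $\delta>0$, choose $\ell$ with $C_d\alpha/\ell^{d-1}\le\delta$. Theorem 6.1 then solves Steiner Tree in time $2^{\delta t}n^{O(\ell^d)}$, contrary to the hypothesis.

Marx and Sidiropoulos [19] reduce a $d$-dimensional grid CSP with $k$ variables, in polynomial time, to finding $O_d(k)$ pairwise disjoint unit balls in $\mathbb R^d$, and likewise for axis-parallel unit cubes. The correctness of these reductions does not depend on ETH, so the second item follows from the first. ∎
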